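# Every chord of an ideal triangle is a midline: a short proof of the Bridgeman–Dumas theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bridgeman and Dumas proved that a maximal lamination cuts almost every geodesic of a closed hyperbolic surface into arcs whose lengths are distributed as $6x\,dx/(\pi^2\sinh^2x)$. We give a short proof. A composition of two half-turns determines the length of a chord of an ideal triangle. In suitable coordinates, the unit vectors whose chord has length $x$ then form six rectangles of size $2x\times x$, and the density can be read off. The proof also gives an exceptional set that does not depend on the lamination.

## 1. Introduction

Let $S$ be a closed hyperbolic surface. Let $\Omega$ be the volume on $T^1S$ (area times angle), and let $V$ be its normalization to a probability measure. Let $\lambda$ be a maximal geodesic lamination, so that $S\setminus\lambda$ is a finite disjoint union of open ideal triangles.

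For $v\in T^1S$, let $\alpha_v:\mathbb R\to S$ be the geodesic with $\alpha_v'(0)=v$, and let $I_j$ be the components of $\alpha_v^{-1}(S\setminus\lambda)$. Define measures on $(0,\infty)$ by
$$
D_{\lambda,t}(v)=\frac1t\sum_{I_j\cap[0,t]\neq\emptyset}\delta_{|I_j|},
\qquad
dM=\frac{6x\,dx}{\pi^2\sinh^2x}.
$$
Unbounded components contribute nothing. Convergence of measures on $(0,\infty)$ is weak\*, that is, tested against continuous functions of compact support.

Call $v$ *equidistributed* if
$$
\frac1t\int_0^tF(\alpha_v'(s))\,ds\longrightarrow\int F\,dV\qquad(t\to\infty)
$$
for every continuous $F$ on $T^1S$.

> **Theorem.** For every equidistributed $v$, and hence for almost every $v\in T^1S$, we have
> $$\lim_{t\to\infty}D_{\lambda,t}(v)=M$$
> for every maximal geodesic lamination $\lambda$.

### Previous work

For fixed $\lambda$ and almost every $v$, this is the main theorem of Bridgeman and Dumas [BD, Theorem 1]. They use ergodicity to reduce the problem to the chord length distribution of one ideal triangle. They find the chord length by decomposing the triangle and applying hyperbolic trigonometry. They then compute its distribution under the Liouville measure on geodesics by a substitution, a change in the order of integration and an explicit integral. Finally they transfer the answer to the unit tangent bundle.

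The only other derivation of the triangle distribution that I know is Xu's [X, Corollary 3 and §5.3]. It describes a geodesic by the two points where it crosses the sides, and uses a trigonometric expression for the Liouville measure in those coordinates.

Bridgeman [B] extended the computation to general laminations, quoting [BD] for the triangle case. Calegari [C] gave a short proof of the resulting orthospectrum identity. His argument computes total volumes and not the distribution of lengths.

### What is new

I keep the idea from [BD] of reducing to one triangle by ergodicity. The simplifications are these.

1. **The chord length needs no trigonometry, decomposition or case distinction.** Every point of a complete geodesic is a "midpoint", in the sense that the half-turn about it exchanges the two ends. So the classical half-turn proof of the midline theorem, familiar from Hjelmslev's reflection geometry, applies to every finite chord of an ideal triangle. The resulting formula is equivalent to [BD, Lemma 8].

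2. **The density is the area of a rectangle.** We place the side that the chord misses on the imaginary axis, and use translation along that side as a coordinate. The other two coordinates are the length of the chord and the position along it. No integral has to be evaluated, and no separate distribution on the space of geodesics is needed.

3. **One bounded function counts the arcs.** This replaces the approximation arguments of [BD, §3 and §6] by the standard fact (C) below. It gives the theorem for all $\lambda$ simultaneously. It also gives the second theorem of [BD], on geodesic currents, without its discreteness hypothesis (Section 3).

### Standard facts used

We use basic upper half-plane geometry, including the fact that all ideal triangles are isometric and have area $\pi$. We also use three classical facts, of which the first two are used in [BD] as well.

**(A)** A geodesic lamination on $S$ has zero area [T, §8.5].

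**(B)** Almost every $v\in T^1S$ is equidistributed. This follows from the ergodicity of the geodesic flow [H] by applying Birkhoff's theorem to a countable dense subset of $C(T^1S)$.

**(C)** If probability measures $\nu_n$ on a metric space converge weakly to $\nu$, then $\int f\,d\nu_n\to\int f\,d\nu$ for every bounded Borel function $f$ that is continuous at $\nu$-almost every point [Bi, §2].

## 2. The proof

Let $T$ be the open ideal triangle with vertices $0,1,\infty$ in the upper half-plane.

**Lemma 1.** *If $0<a<1<b<\infty$, the geodesic $\gamma$ from $a$ to $b$ meets $T$ in a chord of length $\ell=\frac12\log(b/a)$.*

*Proof.* The half-turn about the point where $\gamma$ enters $T$ exchanges $0$ and $1$. The half-turn about the point where it exits exchanges $1$ and $\infty$. So the first followed by the second sends $0$ to $\infty$.

This composition is the translation along $\gamma$ by $2\ell$ towards $b$, so it multiplies the coordinate $w=(z-a)/(b-z)$ by $e^{2\ell}$. Since $w(0)=-a/b$ and $w(\infty)=-1$, we get $e^{2\ell}=b/a$. ∎

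For $v\in T^1T$, let $L(v)\in(0,\infty]$ be the length of the chord of $T$ tangent to $v$.

**Lemma 2.** *The set $\{L<\infty\}$ is open and of full volume in $T^1T$, and $L$ is continuous on it. With respect to normalized volume, $L$ has distribution*
$$
dP=\frac{6x^2\,dx}{\pi^2\sinh^2x}.
$$

*Proof.* We have $L(v)=\infty$ exactly when $v$ or $-v$ points at a vertex. This happens for at most six vectors over each point. The remaining vectors form six open sets, according to the sides through which the chord enters and exits. The symmetries of $T$ permute these sets transitively. It therefore suffices to study one of them: the set $W$ of vectors whose geodesic runs from some $a\in(0,1)$ to some $b\in(1,\infty)$.

Such a geodesic is a semicircle, with centre $c$ and radius $r$, say. Its tangent vector at $z=c+re^{i\theta}$ has direction $\theta-\pi/2$, and its hyperbolic length element is $ds=|d\theta|/\sin\theta$. For fixed $\theta$, the map $(c,r)\mapsto z$ is linear with determinant $\sin\theta$. Hence area times angle is
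$$
d\Omega=\frac{\sin\theta\,dc\,dr}{(r\sin\theta)^2}\,|d\theta|=\frac{dc\,dr}{r^2}\,ds. \tag{1}
$$

Write $a=e^{h-x}$ and $b=e^{h+x}$. Then $c=e^h\cosh x$ and $r=e^h\sinh x$, so $dc\,dr=e^{2h}\,dh\,dx$ and
$$
d\Omega=dh\,ds\,\frac{dx}{\sinh^2x}. \tag{2}
$$

By Lemma 1 we have $L=x$, which is continuous on $W$. The condition $a<1<b$ says that $|h|<x$. Measuring $s$ from the entry point, we obtain
$$
W=\{(x,h,s):\ x>0,\quad -x<h<x,\quad 0<s<x\}.
$$
The slice $L=x$ is a rectangle of area $2x^2$. By (2), $L$ pushes the volume on $W$ forward to $2x^2\,dx/\sinh^2x$. Multiplying by $6$ and dividing by $\Omega(T^1T)=2\pi^2$ gives $P$. ∎

**Proof of the Theorem.** Let $v$ be equidistributed and fix $\phi\in C_c(0,\infty)$. The chord length $L$ is defined over each triangle of $S\setminus\lambda$. Define a bounded function on $T^1S$ by
$$
f=\begin{cases}\phi(L)/L&\text{where $L$ is defined and finite,}\\ 0&\text{elsewhere.}\end{cases}
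$$
By (A) and Lemma 2, $f$ is continuous on an open set of full measure and vanishes off that set. Moreover, since $L$ has distribution $P$ over each triangle,
$$
\int f\,dV=\int_0^\infty\frac{\phi(x)}{x}\,dP(x)=M(\phi). \tag{3}
$$

The function $s\mapsto f(\alpha_v'(s))$ equals $\phi(|I_j|)/|I_j|$ on each bounded $I_j$ and is zero elsewhere. So each $I_j\subset[0,t]$ contributes exactly $\phi(|I_j|)$ to its integral over $[0,t]$. At most two other components meet $[0,t]$, and therefore
$$
\left|D_{\lambda,t}(v)(\phi)-\frac1t\int_0^tf(\alpha_v'(s))\,ds\right|\le\frac{2\|\phi\|_\infty}{t}.
$$
By equidistribution and (C), the time average tends to $\int f\,dV=M(\phi)$. Thus $D_{\lambda,t}(v)\to M$. By (B), this applies to almost every $v$. ∎

## 3. The other results of Bridgeman and Dumas

The proof of the Theorem is complete. This section shows that the other two results stated in the introduction of [BD] also follow.

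### Length-weighted distribution and moments ([BD, Corollary 2])

Applying the Theorem to the test function $x\phi(x)$ gives, for every equidistributed $v$,
$$
\frac1t\sum_{I_j\cap[0,t]\neq\emptyset}|I_j|\,\delta_{|I_j|}\longrightarrow P .
$$
By Lemma 2, $P$ is a probability measure. Since $1/\sinh^2x=4\sum_{k\ge1}ke^{-2kx}$, monotone convergence gives, for integers $n\ge0$,
$$
\int_0^\infty x^n\,dP=\frac{24}{\pi^2}\sum_{k\ge1}\frac{k\,(n+2)!}{(2k)^{n+3}}=\frac{3\,(n+2)!}{2^n\pi^2}\,\zeta(n+2).
$$
In particular, the mean of $P$ is $9\zeta(3)/\pi^2$.

### Geodesic currents ([BD, Theorem 3])

Write $S=\mathbb H^2/\Gamma$. A *geodesic current* is a $\Gamma$-invariant positive Radon measure $m$ on the space of oriented geodesics of $\mathbb H^2$; see [Bo]. The product $m\times ds$ descends to a finite measure $\widehat m$ on $T^1S$, whose total mass is the length $l(m)$. The Liouville current is $d\mu=da\,db/(b-a)^2$.

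Choose one lift $T_i\subset\mathbb H^2$ of each triangle of $S\setminus\lambda$. For $m\ne0$, Bridgeman and Dumas define
$$
D_\lambda(m)(\phi)=\frac1{l(m)}\sum_i\int\phi\big(\operatorname{length}(\gamma\cap T_i)\big)\,dm(\gamma),
$$
with the convention $\phi(0)=\phi(\infty)=0$. They prove the following statement when the $m_n$ are weighted closed geodesics.

**Corollary.** *We have $D_\lambda(\mu)=M$. If $m_n$ are any nonzero geodesic currents converging weak\* to $\mu$, then $D_\lambda(m_n)\to M$.*

*Proof.* Let $f$ be as in the proof of the Theorem. Integrating first along each chord gives
$$
D_\lambda(m)(\phi)=\frac1{l(m)}\int f\,d\widehat m .
$$
Since $d\mu=dc\,dr/(2r^2)$, formula (1), which holds for semicircles of either orientation, shows that $\widehat\mu/l(\mu)=V$. So $D_\lambda(\mu)=M$ by (3).

The map $m\mapsto\widehat m$ is continuous. To see this, choose a nonnegative $\chi\in C_c(\mathbb H^2)$ whose $\Gamma$-translates sum to $1$. For $F\in C(T^1S)$, lifted to $T^1\mathbb H^2$, we have
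$$
\int F\,d\widehat m=\int\Big(\int_\gamma\chi F\,ds\Big)\,dm(\gamma),
$$
and the inner integral is a continuous, compactly supported function of $\gamma$.

Hence $\widehat m_n/l(m_n)\to V$ weakly. By (C) and (3), $D_\lambda(m_n)(\phi)\to M(\phi)$. ∎
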